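\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Rplus}{\mathbb{R}_{+}}
\newcommand{\BMO}{\mathrm{BMO}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A Short Proof of the Reverse Hardy Inequality in BMO]
{A Short Proof of the Sharp Reverse Hardy Inequality in BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ denote the Hardy averaging operator on $\Rplus$. Confirming a
conjecture of Korenovskii, Caldera showed that
\[
   \|Hf\|_{\BMO}\geq\alpha_0\|f\|_{\BMO}
\]
for all nonincreasing locally integrable $f$, where $\alpha_0\approx0.5212$
is the constant for which $\chi_{(0,1)}$ gives equality. We give a short,
self-contained proof. When each interval is rescaled so that its midpoint is
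$1$, the estimate need only be checked on one-jump functions, and for these
it follows from $\log z\leq z-1$.
\end{abstract}

\maketitle

\section{Introduction}

On the cone of nonincreasing functions, the Hardy operator
\[
   Hf(x)=\frac1x\int_0^x f(t)\,dt,\qquad x>0,
\]
satisfies lower bounds as well as upper bounds, and the best constants can
often be found. For the reverse inequality in $L^p$ we refer to Renaud
\cite{Renaud} and Milman \cite{Milman}. Sharp bounds for $H$ minus the
identity appear in \cite{BozaSoria,Kolyada,KruglyakSetterqvist}, and a related
problem for monotone sequences is treated in \cite{BenSaidGogatishvili}.

The reverse inequality in $\BMO$ is due to Xiao \cite{Xiao}. Korenovskii
\cite{Korenovskii} placed its best constant between $e\alpha_0/4$ and
$\alpha_0=\|H\chi_{(0,1)}\|_{\BMO}/\|\chi_{(0,1)}\|_{\BMO}$, and conjectured
that the larger value is the correct one. Caldera
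\cite[Theorem~1.1]{Caldera} recently proved this in the following form.

\begin{theorem}\label{thm:main}
Let $\gamma_1$ be the unique root in $(1,\infty)$ of
\begin{equation}\label{eq:gamma}
   \log\left(\frac{\gamma}{1+\log\gamma}\right)
   =\frac{\log\gamma}{1+\log\gamma},
\end{equation}
and let
\[
   \alpha_0=\frac{4\log\gamma_1}{\gamma_1(1+\log\gamma_1)}\approx0.52123637.
\]
Then every nonincreasing locally integrable function $f$ on $\Rplus$ satisfies
\[
   \|Hf\|_{\BMO}\geq\alpha_0\|f\|_{\BMO}.
\]
Equality holds for $f=\chi_{(0,a)}$, $a>0$, and $\alpha_0$ cannot be replaced
by a larger constant.
\end{theorem}

Our purpose is to give a simpler proof. The argument of \cite{Caldera}
compares the oscillation of $f$ on $(0,t)$ with that of $Hf$ on
$(0,\gamma_1s)$, where $s$ is a point at which $f$ crosses its mean. Since $s$
depends on $f$, the layers of $f$ are estimated together. This is done with a
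convex minorant of an interaction kernel $K$, Jensen's inequality, and a
constrained inequality in four scalar variables.

We use the \emph{midpoint} of the interval in place of the crossing point. The
midpoint does not depend on $f$, so the estimate to be proved bounds a fixed
seminorm by a fixed linear functional, and it can be checked one layer at a
time. For an interval $I$ with midpoint $1$ and a jump at $z\in I$, the check
is
\[
   2\,\Omega(\chi_{(0,z)};I)\leq z(2-z)\leq z(1-\log z)\leq K(z),
\]
where $\Omega$ is the mean oscillation. This line replaces all three tools
mentioned above. It also applies directly to every interval, whether or not it
starts at the origin.

The linear functional, its kernel $K$, and the use of the layer-cake formula
in this problem come from \cite{Caldera}. Testing an inequality for monotone
functions on indicators is a classical device; see, for instance,
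\cite{CarroSoria,Maligranda}. What we add is the choice of the midpoint and
the comparison of $K$ with a parabola.

Section~2 fixes the notation and reproves Korenovskii's computation for
$\chi_{(0,1)}$, which gives optimality. Section~3 contains the estimate for a
single layer. In Section~4 we integrate it to obtain a sharp local inequality,
and deduce Theorem~\ref{thm:main}. Section~5 comments on two conjectures from
\cite{Caldera}. The proofs do not rely on any of the cited results.

\section{Preliminaries on BMO}

Throughout, $\Rplus=(0,\infty)$, and \emph{locally integrable} means
integrable on every $(0,t)$, as the definition of $H$ requires. For a bounded
interval $I\subset\Rplus$, let $f_I$ be the mean of $f$ over $I$, and write
\[
   \Omega(f;I)=\frac1{|I|}\int_I|f-f_I|\,dx,\qquad
   \|f\|_{\BMO}=\sup_I\Omega(f;I)\in[0,\infty].
\]
Because $f-f_I$ has integral zero over $I$,
\begin{equation}\label{eq:positive}
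   \Omega(f;I)=\frac2{|I|}\int_I(f-f_I)_+\,dx.
\end{equation}
The operator $H$ fixes constants, preserves the class of nonincreasing
functions, and commutes with dilations. Also,
$\Omega(f(r\,\cdot);I)=\Omega(f;rI)$ for $r>0$.

We abbreviate the one-jump function $\chi_{(0,z)}$ to $\chi_z$, with
$\chi_0=0$. If $\theta$ is the proportion of $I$ lying to the left of $z$, then
\begin{equation}\label{eq:jump}
   \Omega(\chi_z;I)=2\theta(1-\theta).
\end{equation}
Hence $\|\chi_z\|_{\BMO}=1/2$ for $z>0$. The functions $H\chi_z$ and
$H^2\chi_z=H(H\chi_z)$ equal $1$ on $(0,z]$, while
\begin{equation}\label{eq:H2}
   H\chi_z(x)=\frac zx,\qquad
   H^2\chi_z(x)=\frac zx\Bigl(1+\log\frac xz\Bigr),\qquad x\geq z>0.
\end{equation}

The value of $\|H\chi_1\|_{\BMO}$ was found by Korenovskii
\cite[Lemma~2]{Korenovskii}. We need it only for the equality case, and include
a proof for completeness. The enlargement of intervals in the second paragraph
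is an idea that goes back to Klemes \cite{Klemes}.

\begin{lemma}\label{lem:extremal}
Equation \eqref{eq:gamma} has exactly one root $\gamma_1>1$, and
$\|H\chi_1\|_{\BMO}=\alpha_0/2$.
\end{lemma}

\begin{proof}
Let $g(x)=H\chi_1(x)=\min\{1,1/x\}$. For $t>1$, the mean of $g$ over $(0,t)$
is $1/s$, where $s=t/(1+\log t)\in(1,t)$. By \eqref{eq:positive},
\[
   \omega(t):=\Omega(g;(0,t))=\frac2t\int_0^s\Bigl(g-\frac1s\Bigr)dx
   =\frac2t\log\frac{t}{1+\log t}.
\]
Thus $\omega'(t)=2t^{-2}D(\log t)$, where
\[
   D(y)=\frac y{1+y}-y+\log(1+y),\qquad D'(y)=\frac{1-y-y^2}{(1+y)^2}.
\]
Starting from $D(0)=0$, the function $D$ first increases and then decreases to
$-\infty$. It therefore has exactly one positive zero, where it passes from
positive to negative values. Since \eqref{eq:gamma} reads $D(\log\gamma)=0$,
this proves the first assertion and gives
$\max_{t>1}\omega(t)=\omega(\gamma_1)=\alpha_0/2$.

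Now let $I=(a,b)$ be any interval on which $g$ is not constant. Then $b>1$,
and $g_I=g(s)$ for some $s\in I$. Since $Hg(b)\geq g_I>0$ and $Hg$ decreases
continuously to $0$, there is $t\geq b$ with $g_{(0,t)}=g_I$. Let $P$ and $N$
be the means of $|g-g(s)|$ over $(a,s)$ and $(s,b)$. Both $(s-a)P$ and
$(b-s)N$ equal $|I|\,\Omega(g;I)/2$, so
\[
   \Omega(g;I)=\frac{2}{1/P+1/N}.
\]
The same formula applies to $(0,t)$, with the same $s$. As $|g(x)-g(s)|$ does
not decrease when $x$ moves away from $s$, neither $P$ nor $N$ decreases when
$I$ is enlarged to $(0,t)$. Hence $\Omega(g;I)\leq\omega(t)\leq\alpha_0/2$.
\end{proof}

Set $\gamma_0=\gamma_1/(1+\log\gamma_1)<\gamma_1$. This definition and
\eqref{eq:gamma} give
\begin{equation}\label{eq:kappa}
   \kappa:=\frac1{\gamma_0}-\frac1{\gamma_1}
   =\frac{\log\gamma_1}{\gamma_1}=\frac{\log\gamma_0}{\gamma_0},
   \qquad \alpha_0=\frac{4\kappa\gamma_0}{\gamma_1}.
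\end{equation}
In particular $\gamma_1>e>2$, because $(\log x)/x$ is strictly increasing on
$(0,e]$.

\section{The interaction kernel and the midpoint estimate}

In our notation, the kernel introduced in \cite{Caldera} is
\[
   K(z)=\frac1\kappa\bigl(H^2\chi_z(\gamma_0)-H^2\chi_z(\gamma_1)\bigr),
   \qquad z\geq0.
\]
The next lemma is all that we need to know about it.

\begin{lemma}\label{lem:midpoint}
If the interval $I\subset\Rplus$ has midpoint $1$, then
$2\,\Omega(\chi_z;I)\leq K(z)$ for every $z\geq0$.
\end{lemma}

\begin{proof}
Write $I=(1-h,1+h)$ with $0<h\leq1$. If $z\notin I$, then
$\Omega(\chi_z;I)=0$, and $K(z)\geq0$ because $H^2\chi_z$ is nonincreasing.

Let $z\in I$. By \eqref{eq:jump} with $\theta=(z-1+h)/(2h)$, and since
$\log z\leq z-1$,
\[
   2\,\Omega(\chi_z;I)=1-\frac{(z-1)^2}{h^2}\leq z(2-z)\leq z(1-\log z).
\]
Next, $\frac zx\bigl(1+\log\frac xz\bigr)\leq1$ for all $x>0$. The expression
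for $H^2\chi_z(x)$ in \eqref{eq:H2} is therefore still a lower bound when
$x<z$. It is exact at $x=\gamma_1$, since $z<2<\gamma_1$. Using
\eqref{eq:kappa}, we conclude that
\[
   K(z)\geq\frac z\kappa\left(\frac{1-\log z+\log\gamma_0}{\gamma_0}
   -\frac{1-\log z+\log\gamma_1}{\gamma_1}\right)=z(1-\log z).\qedhere
\]
\end{proof}

\section{The main results}

Integrating Lemma~\ref{lem:midpoint} over the layers of $f$ gives a local form
of the reverse inequality.

\begin{theorem}\label{thm:local}
Let $f$ be nonincreasing on $\Rplus$, with $f$ and $Hf$ locally integrable.
For every bounded interval $I\subset\Rplus$ with midpoint $m$,
\[
   \alpha_0\,\Omega(f;I)\leq\Omega\bigl(Hf;(0,\gamma_1m)\bigr).
\]
\end{theorem}

\begin{proof}
After a dilation and the subtraction of a constant, we may assume that $m=1$
and $f(\gamma_1)=0$. Then $I\subset(0,\gamma_1)$. For $u>0$, the set $\{f>u\}$
is an interval, possibly empty, with endpoints $0$ and
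$\lambda(u)\leq\gamma_1$, and
\[
   f(x)=\int_0^\infty\chi_{\{f>u\}}(x)\,du,\qquad 0<x<\gamma_1.
\]
The triangle inequality, Lemma~\ref{lem:midpoint} and Tonelli's theorem give
\[
   2\,\Omega(f;I)\leq\int_0^\infty2\,\Omega(\chi_{\lambda(u)};I)\,du
   \leq\int_0^\infty K(\lambda(u))\,du
   =\frac{H^2f(\gamma_0)-H^2f(\gamma_1)}{\kappa},
\]
where both values of $H^2f$ are finite by hypothesis. Multiply by
$\alpha_0/2=2\kappa\gamma_0/\gamma_1$. Since $H^2f(\gamma_1)$ is the mean of
$Hf$ over $(0,\gamma_1)$, formula \eqref{eq:positive} yields
\[
   \alpha_0\,\Omega(f;I)
   \leq\frac2{\gamma_1}\int_0^{\gamma_0}\bigl(Hf(x)-H^2f(\gamma_1)\bigr)\,dx
   \leq\Omega\bigl(Hf;(0,\gamma_1)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Hf$ is locally integrable, take the supremum over $I$ in
Theorem~\ref{thm:local}. If it is not, then $\|Hf\|_{\BMO}=\infty$ and the
inequality is trivial. Indeed, the mean $c_\varepsilon$ of the nonincreasing
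function $Hf$ over $(\varepsilon,2)$ then tends to $\infty$ as
$\varepsilon\to0$, and so does
$\Omega(Hf;(\varepsilon,2))\geq\frac12\int_1^2|c_\varepsilon-Hf|\,dx$.

Finally, by Lemma~\ref{lem:extremal} and dilation invariance,
$\|H\chi_a\|_{\BMO}=\alpha_0/2=\alpha_0\|\chi_a\|_{\BMO}$ for every $a>0$.
Thus no larger constant is possible.
\end{proof}

\section{Open problems}

Caldera \cite[Section~5]{Caldera} conjectures that a single jump is also
extremal in two other settings. We do not prove either conjecture, and only
point out where the argument above would have to change.

\subsection{The discrete setting}
For the Ces\`aro operator on nonincreasing sequences, one can still decompose
into layers, but one cannot dilate. An analogue of Lemma~\ref{lem:midpoint}
would need a kernel for each midpoint, with a constant that is uniform over all
of them.

\subsection{The spaces \texorpdfstring{$\BMO_p$}{BMO-p}}
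For $1<p<\infty$, the $L^p$ mean oscillation of $\chi_z$ on $(0,2)$ has order
$z^{1/p}$ as $z\to0$, whereas $K(z)=z(1-\log z)$ for small $z$. Hence no
multiple of $K$ dominates this oscillation, and a proof along these lines would
need a different linear functional.

\begin{thebibliography}{99}

\bibitem{BenSaidGogatishvili}
A.~Ben Said and A.~Gogatishvili, \emph{A solution to a conjecture on the norm
of the Copson operator minus the identity for monotone sequences},
arXiv:2609.23035 (2026).

\bibitem{BozaSoria}
S.~Boza and J.~Soria, \emph{Solution to a conjecture on the norm of the Hardy
operator minus the identity}, J. Funct. Anal. \textbf{260} (2011), 1020--1028.

\bibitem{Caldera}
A.~Caldera, \emph{The sharp reverse Hardy inequality in BMO for nonincreasing
functions}, arXiv:2608.08093 (2026).

\bibitem{CarroSoria}
M.~J. Carro and J.~Soria, \emph{Boundedness of some integral operators},
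Canad. J. Math. \textbf{45} (1993), 1155--1166.

\bibitem{Klemes}
I.~Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc.
\textbf{93} (1985), 497--500.

\bibitem{Kolyada}
V.~I. Kolyada, \emph{Optimal relationships between $L^p$-norms for the Hardy
operator and its dual}, Ann. Mat. Pura Appl. \textbf{193} (2014), 423--430.

\bibitem{Korenovskii}
A.~A. Korenovskii, \emph{Estimates of oscillations of the Hardy transform},
Mat. Zametki \textbf{72} (2002), no.~3, 383--395; English translation in Math.
Notes \textbf{72} (2002).

\bibitem{KruglyakSetterqvist}
N.~Kruglyak and E.~Setterqvist, \emph{Sharp estimates for the identity minus
Hardy operator on the cone of decreasing functions}, Proc. Amer. Math. Soc.
\textbf{136} (2008), 2505--2513.

\bibitem{Maligranda}
L.~Maligranda, \emph{Weighted inequalities for monotone functions}, Collect.
Math. \textbf{48} (1997), 687--700.

\bibitem{Milman}
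M.~Milman, \emph{A note on reversed Hardy inequalities and Gehring's lemma},
Comm. Pure Appl. Math. \textbf{50} (1997), 311--315.

\bibitem{Renaud}
P.~F. Renaud, \emph{A reversed Hardy inequality}, Bull. Austral. Math. Soc.
\textbf{34} (1986), 225--232.

\bibitem{Xiao}
J.~Xiao, \emph{A reverse BMO-Hardy inequality}, Real Anal. Exchange
\textbf{25} (1999/2000), no.~2, 673--678.

\end{thebibliography}

\end{document}
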